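\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,upgreek}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\numberwithin{equation}{section}
\newcommand{\asip}{$(q,t,\theta)$~ASIP}
\newcommand{\bt}[1]{[#1]_t}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\dir}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A phase transition in the current and the relaxation of the
$(q,t,\theta)$ asymmetric simple inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the \asip{} of Ayyer and Misra on a ring of $L$ sites, whose current was known only at $t=1$. We obtain an exact formula for the current for all $t$. For $t>1$ we find a phase transition at an explicit critical density, although the steady state never condenses. The current is bounded below this density, of order $L$ at it, and exponentially large in $L$ above it. Our main result is that the relaxation changes at the same density. The spectral gap of the symmetrized generator is $O(L^{-2})$ below it and of order exactly $L$ above it. In the latter phase the process reaches its steady state from every initial configuration in a time which is bounded uniformly in $L$. Lastly, we prove a law of large numbers which shows that the exponentially large current is already observed over any time interval much longer than $1/L$.
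\end{abstract}

\section{Introduction}

Particle systems on a ring with a steady state of product form, such as the exclusion and zero-range processes, are basic models of nonequilibrium statistical physics. Their stationary observables can often be computed exactly. They usually relax slowly, because particles are conserved and move one site at a time. For example, the spectral gap of symmetric zero-range processes at fixed density is of order $L^{-2}$ for linearly growing rates~\cite{lsv} and for constant rates~\cite{morris}, where $L$ is the number of sites.

In the inclusion process, particles prefer to hop onto occupied sites. Its symmetric version was studied by Giardin\`a--Redig--Vafayi~\cite{grv10}, and asymmetric versions by Grosskinsky--Redig--Vafayi~\cite{grv11} and Cao--Chleboun--Grosskinsky~\cite{ccg14}. Ayyer--Misra~\cite{am} deformed the rates to $\bt{\alpha}(\theta+\bt{\beta})$, where $\alpha$ and $\beta$ are the occupations of the source and the target, and called the result the \emph{\asip{}}. They found the steady state for all $t$, and closed formulas for the partition function and the current at $t=1$. For $t\ne1$ they examined extreme values of $t$ and $\theta$ through dominant weights and simulations, and described the phase diagram as having crossovers but no phase transitions.

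We will confirm this description for the single-site distribution, and show that it does not extend to the current or the dynamics. For every $t>1$ there is a transition at the density
\begin{equation}\label{rhoc}
\rho_c=\frac{\theta}{t-1}\sum_{k\ge1}\frac{t^k}{\bt{k}\,(\theta+\bt{k})}.
\end{equation}
We set $\rho_c=\infty$ for $t\le1$. The results are summarized in \cref{tab}.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\rho<\rho_c$ & $\rho=\rho_c$ & $\rho>\rho_c$\\
\hline
Forward jump rate per bond & order $1$ & order $L$ & order $L^{3/2}e^{LI}$\\
\hline
Gap of the symmetrized generator & $O(L^{-2})$ & $O(L^{-1})$ & order $L$\\
\hline
Uniform mixing time & diverges & & order $1$\\
\hline
\end{tabular}
\caption{The three regimes, for any $q\ge0$. The current is $1-q$ times the first row, and $I>0$ is given in \eqref{rate}. The middle column refers to $\rho_cL+O(\sqrt L)$ particles.}
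\label{tab}
\end{table}

Two earlier lines of work are close to this one. The first concerns the asymmetric avalanche process of Priezzhev--Ivashkevich--Povolotsky--Hu~\cite{piph}, in which instantaneous avalanches are built into the dynamics. Its current has the same three regimes as the first row of \cref{tab}; see Povolotsky--Priezzhev--Hu~\cite{pph} and Trofimova--Povolotsky~\cite{tp}. The picture of an active site which keeps the medium around it at the critical density is taken from~\cite{pph}. The second concerns the \emph{explosive condensation} of Waclaw--Evans~\cite{we,ew} and Chau--Connaughton--Grosskinsky~\cite{ccg15}, where the rates grow like a power of the occupation numbers. Heuristic arguments and simulations in these papers show that a moving cluster can collect the excess mass in a time which decreases with $L$. In those models the steady state itself condenses, and the current grows like a power of $L$. The \asip{} has neither instantaneous avalanches nor a condensate in its steady state.

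We recall the model in \cref{sec:model}. In \cref{sec:ss} we rewrite the stationary probability flux in terms of a background configuration and a packet of particles, which is the main tool of the paper. It gives the current for all parameters in \cref{sec:obs}, and the phase diagram in \cref{sec:phase}. There we also show that above $\rho_c$ the configuration seen at a typical \emph{jump} contains a condensate, although the configuration at a typical \emph{time} does not.

In \cref{sec:relax} we prove the main result, which consists of the last two rows of \cref{tab}. The proof uses the method of random paths~\cite{ds,sinclair}, with starting points chosen by the cycle lemma~\cite{dm,takacs}. For $\rho\le\rho_c$ we only give upper bounds on the gap, since these suffice to establish the transition. Lastly, in \cref{sec:lln} we prove the law of large numbers for the current.

\section{Model description}
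\label{sec:model}

Let $L\ge3$ and $n\ge1$, and number the sites modulo $L$. For $\xi\in\N^L$ we write $|\xi|=\xi_1+\dots+\xi_L$, and $e_i$ denotes a single particle at site $i$. The state space is $\Omega_{L,n}=\{\eta\in\N^L:|\eta|=n\}$. Fix $q\ge0$, $t\ge0$ and $\theta>0$, and let
\[
\bt{m}=1+t+\dots+t^{m-1},\qquad \bt{0}=0,\qquad u(\alpha,\beta)=\bt{\alpha}(\theta+\bt{\beta}).
\]
In the \asip{}, a particle jumps forward from $i$ to $i+1$ with rate $u(\eta_i,\eta_{i+1})$, and backward from $i+1$ to $i$ with rate $q\,u(\eta_{i+1},\eta_i)$. The process is irreducible. We denote time by $s$, the generator by $\gen$ and the transition probabilities by $P_s$.

The total rate of forward jumps is
\begin{equation}\label{R}
R(\eta)=\sum_{i=1}^L u(\eta_i,\eta_{i+1}).
\end{equation}
Since $u(\alpha,\beta)-u(\beta,\alpha)=\theta(\bt{\alpha}-\bt{\beta})$ telescopes around the ring, the total rate of backward jumps is $qR(\eta)$.

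All limits are taken as $L\to\infty$ and $n/L\to\rho\in(0,\infty)$, with $q,t,\theta$ fixed. The letters $c$ and $C$ stand for positive constants which depend only on $q,t,\theta,\rho$ and may change from line to line. Inequalities containing them are asserted for all sufficiently large $L$.

\section{Steady state}
\label{sec:ss}

The \asip{} is a misanthrope process~\cite{cocozza,ew}. By~\cite[Section~3]{am}, its steady state is, for every $q$,
\begin{equation}\label{pi}
\pi(\eta)=\frac{f(\eta)}{Z_{L,n}},\qquad
f(\eta)=\prod_{i=1}^Lf(\eta_i),\qquad
f(m)=\prod_{j=1}^m\frac{\theta+\bt{j-1}}{\bt{j}},
\end{equation}
where $Z_{L,n}=\sum_{\eta\in\Omega_{L,n}}f(\eta)$ and $Z_{L,0}=1$. The weights in~\cite{am} are $\bt{n}!$ times these. Averages under $\pi$ are written $\avg{\cdot}$.

Put $g(m)=(\theta+\bt{m})f(m)$ and $g(-1)=0$. By \eqref{pi} we have $\bt{m}f(m)=g(m-1)$, so that $g(m)=\theta f(m)+g(m-1)$. Hence
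\begin{equation}\label{g}
g(m)=\theta\sum_{j=0}^mf(j),\qquad
f(\alpha)f(\beta)\,u(\alpha,\beta)=g(\alpha-1)\,g(\beta).
\end{equation}

\subsection{Partition function}

Let $F(z)=\sum_mf(m)z^m$, so that $Z_{L,n}$ is the coefficient of $z^n$ in $F(z)^L$. By \eqref{g}, $\sum_m\bt{m}f(m)z^m=\theta zF(z)/(1-z)$ as formal power series. Multiplying by $1-t$ gives
\begin{equation}\label{funeq}
(1-z)F(tz)=(1-bz)F(z),\qquad b=1+(1-t)\theta.
\end{equation}
Here $b$ is the reciprocal of the parameter $a$ in~\cite{am}. Iterating \eqref{funeq} for $t\ne1$, and using the binomial series for $t=1$, we get
\begin{equation}\label{F}
F(z)=\begin{cases}
\displaystyle\prod_{k\ge0}\frac{1-t^kz}{1-bt^kz} & t<1,\\[3mm]
(1-z)^{-\theta} & t=1,\\[1mm]
\displaystyle\prod_{k\ge1}\frac{1-bt^{-k}z}{1-t^{-k}z} & t>1.
\end{cases}
\end{equation}
The first line is the $q$-binomial theorem, which is also used in~\cite{am}. The radius of convergence $z_*=\lim_m f(m-1)/f(m)$ equals $1/b$, $1$ and $t$ in the three cases. In particular, \emph{$z_*>1$ if and only if $t>1$}. For $t\neq1$ the point $z_*$ is a simple pole.

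Taking logarithms in \eqref{F}, we find $\log F(z)=\theta\sum_{k\ge1}[k]_b\,z^k/(k\bt{k})$ for all $t$. Therefore
\begin{equation}\label{Z}
Z_{L,n}=\sum_{m_1+2m_2+\dots+nm_n=n}\ \prod_{k=1}^n\frac1{m_k!}\left(\frac{L\theta\,[k]_b}{k\,\bt{k}}\right)^{m_k}.
\end{equation}
This is a specialization of the power sum expansion of a one-row Macdonald polynomial~\cite[Chapter~VI.2]{macdonald}.

\subsection{Grand canonical measures}

For $0<z<z_*$ let $\nu_z(m)=f(m)z^m/F(z)$. We use the same symbol for products of this measure, and we write $S_k$ for the sum of $k$ independent variables with this law. Then
\begin{equation}\label{tilt}
Z_{L,m}=F(z)^Lz^{-m}\,\nu_z(S_L=m).
\end{equation}
The mean of $\nu_z$ is $\bar\rho(z)=zF'(z)/F(z)$ and its variance is $\sigma(z)^2=z\bar\rho\,'(z)>0$. By \eqref{F}, $\bar\rho$ increases from $0$ to $\infty$ on $(0,z_*)$. So every density $\rho$ has a unique fugacity $z(\rho)$. We write $z_L=z(n/L)$, which converges to $z(\rho)$.

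We need the local limit theorem~\cite[Chapter~VII]{petrov} in the form
\begin{equation}\label{llt}
\sigma(z)\sqrt{2\uppi L}\;\nu_z(S_L=m)=\exp\left(-\frac{(m-L\bar\rho(z))^2}{2L\sigma(z)^2}\right)+o(1),
\end{equation}
uniformly in $m\in\mathbb Z$ and in $z$ in compact subsets of $(0,z_*)$; see also~\cite[Appendix~2]{kl}. The uniformity in $z$ holds because, on such sets, the third moments are bounded and $\nu_z(0)$ and $\nu_z(1)$ are bounded away from zero.

\subsection{Background and packet}

Let $\xi\in\N^L$ with $|\xi|\le n$. We call $\xi$ a \emph{background}, and we call the $M=n-|\xi|$ missing particles the \emph{packet}. Splitting the packet between the sites $i$ and $i+1$ gives the configurations
\[
\xi^{i,\ell}=\xi+\ell e_i+(M-\ell)e_{i+1}\in\Omega_{L,n},\qquad 0\le\ell\le M.
\]
A forward jump from $i$ to $i+1$ takes $\xi^{i,\ell}$ to $\xi^{i,\ell-1}$ when $\ell\ge1$. We claim that for every function $h$ on $\Omega_{L,n}$,
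\begin{equation}\label{packet}
\sum_{\eta\in\Omega_{L,n}}f(\eta)\,u(\eta_i,\eta_{i+1})\,h(\eta)
=\theta^2\sum_{|\xi|<n}f(\xi)\sum_{\ell=1}^{M}h(\xi^{i,\ell}).
\end{equation}
To prove this, fix $\eta$. The pairs $(\xi,\ell)$ with $1\le\ell\le M$ and $\xi^{i,\ell}=\eta$ correspond bijectively to the backgrounds with $\xi_i<\eta_i$, $\xi_{i+1}\le\eta_{i+1}$ and $\xi_j=\eta_j$ at all other sites. By the first identity in \eqref{g}, the coefficient of $h(\eta)$ on the right of \eqref{packet} is thus
\[
g(\eta_i-1)\,g(\eta_{i+1})\prod_{j\ne i,i+1}f(\eta_j).
\]
By the second identity in \eqref{g}, this is also its coefficient on the left.

Notice that the weight on the right of \eqref{packet} carries no factor for the particles in the packet. This is what makes large packets important when $t>1$.

\section{Observables}
\label{sec:obs}

\subsection{One-point correlation}
\label{sec:onept}

From \eqref{pi} and \eqref{tilt},
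\begin{equation}\label{onept}
\pi(\eta_i=m)=f(m)\frac{Z_{L-1,n-m}}{Z_{L,n}}
=\nu_{z_L}(m)\,\frac{\nu_{z_L}(S_{L-1}=n-m)}{\nu_{z_L}(S_L=n)}.
\end{equation}
By \eqref{llt}, the last ratio is at most $2$ for large $L$, and it tends to $1$ for each fixed $m$. This is the usual equivalence of ensembles~\cite{kl,cg}. It shows that $\eta_i$ converges in law to $\nu_{z(\rho)}$ and that $\pi(\eta_i\ge m)\le Ce^{-cm}$. Consequently
\begin{equation}\label{static}
\Var(\eta_i)\to\sigma(z(\rho))^2>0,\qquad
\pi\Bigl(\max_i\eta_i\le C\log L\Bigr)\to1.
\end{equation}
So the steady state has no condensate, and its limiting one-point distribution is analytic in $\rho$.

The occupation numbers are exchangeable and their sum is fixed, so two of them have covariance $-\Var(\eta_1)/(L-1)$. The number of particles on $k$ sites therefore has variance $k(L-k)\Var(\eta_1)/(L-1)$, and the steady state is not hyperuniform either. The condensed and flat profiles described in~\cite{am} arise when $t$ or $\theta$ becomes extreme at fixed $L$. They do not persist as $L\to\infty$ with the parameters fixed.

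\subsection{Current for general $t$}

Let $K=\avg{u(\eta_i,\eta_{i+1})}$ be the mean rate of forward jumps across a bond. By the remark after \eqref{R}, the current is $J=(1-q)K$. Take $h=1$ in \eqref{packet} and group the backgrounds by the size of the packet. We obtain, for all $L,n,q,t$ and $\theta$,
\begin{equation}\label{K}
J=(1-q)K,\qquad K=\theta^2\sum_{k=1}^nk\,\frac{Z_{L,n-k}}{Z_{L,n}},
\end{equation}
where the partition functions are given by \eqref{Z}.

At $t=1$, the sum $\sum_kkZ_{L,n-k}$ is the coefficient of $z^{n-1}$ in $(1-z)^{-L\theta-2}$. This gives $K=\theta n(L\theta+n)/(L(L\theta+1))$, which is the formula of~\cite{am}. As another example, take $L=3$, $n=4$ and $\theta=1/t$. Then $Z_{3,m}=\binom{m+2}{2}t^{-m}$ and
\[
K=\frac{10+12t+9t^2+4t^3}{15\,t}.
\]
This agrees with the direct average of $u(\alpha,\beta)=\bt{\alpha}\bt{\beta+1}/t$ over the $15$ equally likely configurations.

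\section{Phase diagram}
\label{sec:phase}

When $t>1$, the fugacity $z=1$ lies inside the disc of convergence of $F$. We write $\nu=\nu_1$ and $\sigma_c=\sigma(1)$, and we let $\E_\nu$ denote expectation under $\nu$. The logarithmic derivative of \eqref{F} gives
\[
\bar\rho(1)=\sum_{k\ge1}\left(\frac1{t^k-1}-\frac b{t^k-b}\right)
=\sum_{k\ge1}\frac{(1-b)\,t^k}{(t^k-1)(t^k-b)},
\]
which is the number $\rho_c$ in \eqref{rhoc}. Thus, for every $t$, we have $z(\rho)<1$ if and only if $\rho<\rho_c$.

For fixed $t>1$, the series \eqref{rhoc} increases continuously from $0$ to $\infty$ with $\theta$. So at a given density the $(t,\theta)$ plane is divided by a single curve $\theta=\theta_c(t)$, $t>1$, and the region $\rho>\rho_c$ lies below it.

For $t>1$ we may put $z=1$ in \eqref{tilt}. Then \eqref{K} becomes
\begin{equation}\label{Kp}
K=\theta^2\,\frac{\E_\nu M_+}{p},\qquad M=n-S_L,\qquad p=\nu(S_L=n),
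\end{equation}
where $M_+=\max(M,0)$. We now treat the three regimes in turn.

\subsection{$\rho<\rho_c$}

By \eqref{K} and \eqref{tilt},
\[
K=\theta^2\sum_{k=1}^nk\,z_L^k\,\frac{\nu_{z_L}(S_L=n-k)}{\nu_{z_L}(S_L=n)}.
\]
By \eqref{llt}, the ratios are at most $2$ and each tends to $1$. Since $z_L\to z(\rho)<1$, dominated convergence gives
\begin{equation}\label{Ksub}
K\to\frac{\theta^2z}{(1-z)^2},\qquad z=z(\rho).
\end{equation}
This covers all densities when $t\le1$. When $t>1$, the limit diverges like $\theta^2\sigma_c^4/(\rho_c-\rho)^2$ as $\rho\uparrow\rho_c$, because $\bar\rho\,'(1)=\sigma_c^2$.

\subsection{$t>1$ and $\rho=\rho_c$}

Suppose that $(n-\rho_cL)/(\sigma_c\sqrt L)\to y\in\mathbb R$. Under $\nu$, the variable $M/(\sigma_c\sqrt L)$ has bounded second moment and converges to a Gaussian with mean $y$ and variance $1$. Hence
\[
\E_\nu M_+\sim\frac{\sigma_c\sqrt L}{\sqrt{2\uppi}}\int_0^\infty x\,e^{-(x-y)^2/2}\,dx,
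\qquad p\sim\frac{e^{-y^2/2}}{\sigma_c\sqrt{2\uppi L}},
\]
where the second relation is \eqref{llt}. Substituting in \eqref{Kp}, we get
\begin{equation}\label{Kcrit}
\frac KL\to\theta^2\sigma_c^2\int_0^\infty x\,e^{xy-x^2/2}\,dx.
\end{equation}
In particular, $K\sim\theta^2\sigma_c^2L$ when $y=0$.

\subsection{$t>1$ and $\rho>\rho_c$}
\label{sec:super}

Define
\begin{equation}\label{rate}
I(\rho)=\rho\log z(\rho)-\log\frac{F(z(\rho))}{F(1)}.
\end{equation}
This is the relative entropy of $\nu_{z(\rho)}$ with respect to $\nu$, so it is positive. Comparing \eqref{tilt} at $z=1$ and at $z=z_L$ gives
\begin{equation}\label{p}
p=e^{-LI(n/L)}\,\nu_{z_L}(S_L=n)\le e^{-cL}.
\end{equation}
Under $\nu$, the variable $M$ has mean $n-\rho_cL$ and variance $\sigma_c^2L$, so $\E_\nu M_+\sim(\rho-\rho_c)L$. By \eqref{Kp} and \eqref{llt},
\begin{equation}\label{Ksuper}
K\sim\theta^2\sqrt{2\uppi}\,\sigma(z(\rho))\,(\rho-\rho_c)\,L^{3/2}\,e^{LI(n/L)}.
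\end{equation}

We now identify the configurations which carry this current. In the steady state, the configuration just before a forward jump from $i$ to $i+1$ has law
\[
\mu_i(\eta)=\pi(\eta)\,u(\eta_i,\eta_{i+1})/K.
\]
The average of the $\mu_i$ is proportional to $\pi R$, and so it is the stationary law of the embedded jump chain. By \eqref{packet} and \eqref{Kp},
\begin{equation}\label{palm}
\mu_i(h)=\frac1{\E_\nu M_+}\sum_{|\xi|<n}\nu(\xi)\sum_{\ell=1}^Mh(\xi^{i,\ell}).
\end{equation}
In words, the background has law $\nu$ reweighted by $M_+$, and $\ell$ is uniform on $\{1,\dots,M\}$. The reweighting changes $\nu$ in total variation by
\[
\frac{\E_\nu|M_+-\E_\nu M_+|}{2\,\E_\nu M_+}\le\frac{\sigma_c\sqrt L}{2\,\E_\nu M_+}\le\frac C{\sqrt L}.
\]
Up to this error, the other $L-2$ sites are therefore independent with law $\nu$ under $\mu_i$. Moreover,
\begin{equation}\label{condensate}
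\frac1L(\eta_i,\eta_{i+1})\to(\rho-\rho_c)\,(U,1-U)\quad\text{in law under }\mu_i,
\end{equation}
where $U$ is uniform on $[0,1]$. So the jump chain condenses, in contrast with \eqref{static}.

\subsection{$\theta t=1$}

On this curve $f(m)=t^{-m}$, and the steady state is uniform for every $t$~\cite{am}. Here $z(\rho)=t\rho/(1+\rho)$, and \eqref{rhoc} telescopes to $\rho_c=1/(t-1)$ for $t>1$. Below and above $\rho_c$ we have, respectively,
\[
K\to\frac{\rho(1+\rho)}{t\,(1-(t-1)\rho)^2},\qquad
I(\rho)=\rho\log\frac{t\rho}{1+\rho}-\log\frac{(t-1)(1+\rho)}{t}.
\]
Thus the system crosses the transition at $t=1+1/\rho$ while its steady state does not change at all.

\section{Relaxation to the steady state}
\label{sec:relax}

For a real function $\varphi$ on $\Omega_{L,n}$, let
\[
D_i(\varphi)=\Bigl\langle u(\eta_i,\eta_{i+1})\bigl(\varphi(\eta-e_i+e_{i+1})-\varphi(\eta)\bigr)^2\Bigr\rangle,
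\qquad D(\varphi)=\sum_{i=1}^LD_i(\varphi).
\]
By \eqref{g}, the stationary flux of a backward jump is $q$ times that of the forward jump which it reverses. The Dirichlet form is therefore
\[
\dir(\varphi)=-\avg{\varphi\,\gen\varphi}=\frac{1+q}2\,D(\varphi).
\]
Let $\lambda$ be the infimum of $\dir(\varphi)/\Var(\varphi)$ over nonconstant $\varphi$. This is the spectral gap of the symmetrized generator, and of $\gen$ itself when $q=1$. For every $q$, differentiating $\avg{(P_s\varphi)^2}$ in $s$ shows that
\begin{equation}\label{decay}
\Var(P_s\varphi)\le e^{-2\lambda s}\Var(\varphi).
\end{equation}
The total variation and uniform mixing times are
\begin{align*}
\tau_1&=\inf\Bigl\{s:\max_\eta\|P_s(\eta,\cdot)-\pi\|_{\mathrm{TV}}\le\tfrac14\Bigr\},\\
\tau_\infty&=\inf\Bigl\{s:\max_{\eta,\eta'}|P_s(\eta,\eta')/\pi(\eta')-1|\le\tfrac12\Bigr\},
\end{align*}
and they satisfy $\tau_1\le\tau_\infty$.

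We can now state the main result. \emph{For every $q\ge0$, $t\ge0$ and $\theta>0$,}
\begin{align}
&\lambda\le CL^{-2}\quad\text{\emph{and}}\quad\tau_1\ge c\sqrt L &&\text{\emph{if} }\rho<\rho_c,\label{main1}\\
&cL\le\lambda\le CL\quad\text{\emph{and}}\quad c\le\tau_\infty\le C &&\text{\emph{if} }\rho>\rho_c.\label{main2}
\end{align}
\emph{When $q=1$, the second bound in \eqref{main1} improves to $\tau_1\ge cL^2$. In the critical window of \eqref{Kcrit} we have $\lambda=O(1/L)$.}

We first prove the bounds which say that relaxation cannot be too fast. The inequality $\lambda\ge cL$ then takes two steps. In \cref{sec:fast} we show that a macroscopic packet equilibrates its background exponentially quickly. In \cref{sec:sweep} we show that such a packet can be built cheaply from any configuration.

\subsection{Upper bounds on the gap}
\label{sec:upper}

Take $\varphi(\eta)=\sum_j\eta_j\cos(2\uppi j/L)$. The covariances in \cref{sec:onept} give
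\[
\Var(\varphi)=\frac{L^2}{2(L-1)}\Var(\eta_1),\qquad D(\varphi)=2LK\sin^2(\uppi/L).
\]
By \eqref{static}, $\lambda\le CK/L^2$ at every density. Together with \eqref{Ksub} and \eqref{Kcrit}, this proves the bounds on $\lambda$ for $\rho\le\rho_c$. When $q=1$ the process is reversible, so $\tau_1\ge(\log2)/\lambda$; see~\cite[Chapters~12 and~20]{lp}.

For general $q$, let $N$ be the number of particles on the first $L'=\lfloor L/2\rfloor$ sites. By \eqref{llt},
\[
\pi(N=m)=\frac{\nu_{z_L}(S_{L'}=m)\,\nu_{z_L}(S_{L-L'}=n-m)}{\nu_{z_L}(S_L=n)}\le\frac C{\sqrt L}.
\]
So two independent copies of $N$ differ by at least $c\sqrt L$ with probability at least $3/4$. In the stationary process, the configurations at times $0$ and $\tau_1$ are within $1/4$ of being independent in total variation. Hence $\E|N(\tau_1)-N(0)|\ge c\sqrt L/2$. But $N$ changes only through jumps across two bonds, and the mean number of these is $2(1+q)K\tau_1$. Thus $\tau_1\ge c\sqrt L/K$, which completes the proof of \eqref{main1}.

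Next, let $\eta^*$ be a configuration with at most $\lceil n/L\rceil$ particles on each site. Its total jump rate is at most $CL$, and by \eqref{llt},
\[
\pi(\eta^*)=\frac{\nu_{z_L}(\eta^*)}{\nu_{z_L}(S_L=n)}\le C\sqrt L\,\Bigl(\max_m\nu_{z_L}(m)\Bigr)^L\le e^{-cL}.
\]
Using the indicator of $\eta^*$ as a test function gives $\lambda\le CL$. Also $P_s(\eta^*,\eta^*)/\pi(\eta^*)\ge e^{cL-CLs}$, which gives $\tau_\infty\ge c$.

\subsection{Moving a large packet}
\label{sec:fast}

From now on $t>1$ and $\rho>\rho_c$. Fix $\varphi$ with $\avg{\varphi}=0$, and abbreviate $D_i=D_i(\varphi)$ and $D=D(\varphi)$. Since $f(\xi)/Z_{L,n}=\nu(\xi)/p$, the identity \eqref{packet} gives
\begin{equation}\label{Di}
D_i=\frac{\theta^2}p\sum_{|\xi|<n}\nu(\xi)\sum_{\ell=1}^M\bigl(\varphi(\xi^{i,\ell})-\varphi(\xi^{i,\ell-1})\bigr)^2.
\end{equation}
Define functions on all of $\N^L$ by
\[
\Phi_i(\xi)=\begin{cases}
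\varphi\bigl(\xi+(n-|\xi|)e_i\bigr) & \text{if }\sum_{j\ne i}\xi_j\le n,\\
0&\text{otherwise.}
\end{cases}
\]
Observe that $\Phi_i$ \emph{does not depend on $\xi_i$}, and that $\Phi_i=\varphi$ on $\Omega_{L,n}$. For $|\xi|<n$ we have $\Phi_i(\xi)=\varphi(\xi^{i,M})$ and $\Phi_{i+1}(\xi)=\varphi(\xi^{i,0})$. So \eqref{Di} and the Cauchy--Schwarz inequality give
\begin{equation}\label{step}
\sum_{|\xi|<n}\nu(\xi)\,\frac{(\Phi_i(\xi)-\Phi_{i+1}(\xi))^2}{M}\le\frac{p\,D_i}{\theta^2}.
\end{equation}

Let $\kappa=\E_\nu\Phi_1$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. We now show that
\begin{equation}\label{fast}
\max_i\|\Phi_i-\kappa\|^2\le e^{-cL}\bigl(D+\avg{\varphi^2}\bigr).
\end{equation}
Since $f(m+1)/f(m)\to1/t<1$, we have $\sum_{m>j}f(m)\le Cf(j)$ for all $j$. Also $\nu(\eta)=p\,\pi(\eta)$ on $\Omega_{L,n}$. Therefore
\[
\sum_{|\xi|>n}\nu(\xi)\,\Phi_i(\xi)^2
=\sum_{\eta\in\Omega_{L,n}}\nu(\eta)\,\varphi(\eta)^2\sum_{m>\eta_i}\frac{f(m)}{f(\eta_i)}
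\le Cp\,\avg{\varphi^2}.
\]
We use this estimate for $|\xi|>n$, and \eqref{step} with $M\le n$ for $|\xi|<n$. The terms with $|\xi|=n$ vanish, and we get
\[
T:=\sum_{i=1}^L\|\Phi_i-\Phi_{i+1}\|^2\le CLp\,\bigl(D+\avg{\varphi^2}\bigr).
\]
By Cauchy--Schwarz, $\|\Phi_1-\Phi_j\|^2\le LT$ for all $j$.

The Efron--Stein inequality~\cite[Theorem~3.1]{blm} states that, under a product measure, the variance of $\Phi$ is at most $\sum_j\E(\Phi-\Psi_j)^2$ whenever each $\Psi_j$ does not depend on the $j$th coordinate. Taking $\Phi=\Phi_1$ and $\Psi_j=\Phi_j$ gives $\|\Phi_1-\kappa\|^2\le L^2T$. Hence $\|\Phi_i-\kappa\|^2\le4L^2T$ for all $i$, and \eqref{fast} follows because $p\le e^{-cL}$ by \eqref{p}.

\subsection{Building the packet}
\label{sec:sweep}

Starting from $\eta$, we will sweep once around the ring. At each site the packet picks up the particles present and leaves behind a fresh sample from $\nu$. On average it gains $\rho-\rho_c$ particles per site. We must choose the starting site so that the packet never runs out of particles. To gain the factor $L$ in the gap, we must also spread this choice over the ring.

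Fix $r=(\rho+\rho_c)/2$, so that $n-rL\ge cL$. For $\eta\in\Omega_{L,n}$, extended periodically, define
\[
h_i(\eta)=\Bigl(\min_{k\ge1}\,(\eta_i+\dots+\eta_{i+k-1}-rk)\Bigr)_+.
\]
Taking $k=1$ shows that $h_i\le\eta_i$. We need the following form of the cycle lemma~\cite{dm,takacs}:
\begin{equation}\label{cycle}
\sum_{i=1}^Lh_i(\eta)=n-rL.
\end{equation}
To see this, put $x_j=\eta_1+\dots+\eta_j-rj$ and $y_j=\min_{l\ge j}x_l$ for $j\ge0$. The minimum exists because $x_{j+L}=x_j+n-rL$. From $y_{i-1}=\min(x_{i-1},y_i)$ we get $y_i-y_{i-1}=(y_i-x_{i-1})_+=h_i$. The sum in \eqref{cycle} is thus $y_L-y_0=n-rL$.

For the particles left behind, we use the event
\[
G_i=\{\zeta\in\N^L:\zeta_i+\dots+\zeta_{i+k-1}\le rk\ \text{ for }1\le k\le L\}.
\]
Its probability under $\nu$ is at least $\gamma=\nu(S_k\le rk\text{ for all }k\ge1)$, which does not depend on $L$. We check that $\gamma>0$. Since $r>\rho_c$, the strong law of large numbers gives an integer $j$ such that $\sup_k(S_k-rk)\le rj$ with probability at least $1/2$. Placing $j$ zeros in front of such a sequence shows that $\gamma\ge\nu(0)^j/2$.

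Now construct a random triple $(\eta,X,\zeta)$ as follows.
\begin{enumerate}
\item Draw $\eta$ from $\pi$.
\item Given $\eta$, let $X=i$ with probability $h_i(\eta)/(n-rL)$.
\item Given $\eta$ and $X$, draw $\zeta$ from $\nu$ conditioned on $G_X$.
\end{enumerate}
For $0\le k\le L$, let $\omega^k$ agree with $\zeta$ on the sites $X,\dots,X+k-1$ and with $\eta$ elsewhere. Thus $\omega^0=\eta$ and $\omega^L=\zeta$. For $k\ge1$, these sites hold more than $rk$ particles in $\eta$ and at most $rk$ particles in $\zeta$. Hence $|\omega^k|<n$.

The backgrounds $\omega^{k-1}$ and $\omega^k$ differ only at the site $X+k-1$, so $\Phi_{X+k-1}$ takes the same value on them. This gives the telescoping sum
\begin{equation}\label{telescope}
\varphi(\eta)-\Phi_X(\zeta)=\sum_{k=1}^L\Delta_k,\qquad
\Delta_k=\Phi_{X+k-1}(\omega^k)-\Phi_{X+k}(\omega^k).
\end{equation}

To estimate $\Delta_k$, fix a site $i$ and a background $\xi$ with $|\xi|<n$, and let $W=\{i,\dots,i+k-1\}$. On the event $\{X=i,\ \omega^k=\xi\}$, we have $\zeta=\xi$ on $W$ and $\eta=\xi$ outside $W$. The number of particles of $\eta$ in $W$ must then be
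\[
m=M(\xi)+\sum_{j\in W}\xi_j\ \ge\ M(\xi).
\]
The event is empty unless $m>rk$, and on it $h_i(\eta)\le\eta_i\le m$. Summing over the values of $\eta$ inside $W$ and of $\zeta$ outside $W$, we get
\begin{align*}
\mathbb P(X=i,\ \omega^k=\xi)
&\le\frac{\nu(S_k=m)\prod_{j\notin W}\nu(\xi_j)}{p}\cdot\frac m{n-rL}\cdot\frac{\prod_{j\in W}\nu(\xi_j)}{\gamma}\\
&\le\frac{A_k}{\gamma\,(n-rL)}\cdot\frac{\nu(\xi)}{p\,M(\xi)},
\end{align*}
where $A_k=\sup_{m>rk}m^2\,\nu(S_k=m)$. Multiply by $(\Phi_{i+k-1}(\xi)-\Phi_{i+k}(\xi))^2$, and sum over $\xi$ and $i$ using \eqref{step}. The result is
\begin{equation}\label{Delta}
\E\Delta_k^2\le\frac{A_k\,D}{\theta^2\gamma\,(n-rL)}.
\end{equation}

The numbers $A_k$ decay exponentially. Indeed, fix $r'\in(\rho_c,r)$. Since $F'(1)/F(1)=\rho_c$, there is $w\in(1,t)$ with $F(w)/F(1)\le w^{r'}$. For $m>rk$, Markov's inequality then gives
\[
\nu(S_k=m)\le w^{r'k-m}\le w^{-(1-r'/r)m}.
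\]
In particular $\sum_k\sqrt{A_k}<\infty$.

The endpoint of the sweep satisfies
\[
\E(\Phi_X(\zeta)-\kappa)^2\le\gamma^{-1}\max_i\|\Phi_i-\kappa\|^2.
\]
We apply Minkowski's inequality to \eqref{telescope}, and use \eqref{Delta} and \eqref{fast}. Since $\avg{\varphi}=0$, this gives
\[
\avg{\varphi^2}+\kappa^2=\E(\varphi(\eta)-\kappa)^2\le\frac CL\,D+Ce^{-cL}\bigl(D+\avg{\varphi^2}\bigr).
\]
For large $L$ the last term can be absorbed, and we conclude that
\begin{equation}\label{poincare}
\avg{\varphi^2}+\kappa^2\le\frac CL\,D(\varphi).
\end{equation}
This proves that $\lambda\ge cL$.

\subsection{Mixing time}

The ratios $f(m)/f(m-1)$ lie between two positive constants, and $|\Omega_{L,n}|\le2^{n+L}$. Hence $\pi(\eta)\ge e^{-CL}$ for all $\eta$. Applying \eqref{decay} to the indicator of $\eta'$, we get
\begin{equation}\label{mix}
\left|\frac{P_s(\eta,\eta')}{\pi(\eta')}-1\right|\le\frac{e^{-\lambda s}}{\sqrt{\pi(\eta)\pi(\eta')}}\le e^{(C-cs)L}.
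\end{equation}
Therefore $\tau_\infty\le C$. Together with \cref{sec:upper}, this completes the proof of \eqref{main2}.

\section{Law of large numbers for $\rho>\rho_c$}
\label{sec:lln}

The average \eqref{Ksuper} is dominated by the configurations in \eqref{condensate}, which are exponentially rare under $\pi$. One might therefore suspect that a single trajectory needs an exponentially long time to exhibit this current. We show that a time much longer than $1/L$ is enough.

Let $Q_i(s)$ be the number of forward jumps minus the number of backward jumps across the bond $(i,i+1)$ up to time $s$. \emph{For $t>1$, $\rho>\rho_c$ and any $q\ge0$, the stationary process satisfies}
\begin{equation}\label{lln}
\E\left(\frac{Q_i(s)}{Ks}-(1-q)\right)^2\le\frac C{Ls}\qquad\text{\emph{for all} }s\ge\frac1L.
\end{equation}

We first prove that every $\varphi$ with $\avg{\varphi}=0$ satisfies
\begin{equation}\label{hminus}
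\mu_i(\varphi)^2\le\frac CL\,D(\varphi).
\end{equation}
For $|\xi|<n$ and $1\le\ell\le M$, Cauchy--Schwarz gives
\[
\bigl(\varphi(\xi^{i,\ell})-\kappa\bigr)^2\le2\bigl(\Phi_i(\xi)-\kappa\bigr)^2+2n\sum_{j=1}^M\bigl(\varphi(\xi^{i,j})-\varphi(\xi^{i,j-1})\bigr)^2.
\]
Insert this in \eqref{palm} and use \eqref{Di} to get
\[
\mu_i\bigl((\varphi-\kappa)^2\bigr)\le\frac{2n}{\E_\nu M_+}\left(\|\Phi_i-\kappa\|^2+\frac{n\,p\,D_i}{\theta^2}\right).
\]
The prefactor is bounded. By \eqref{p}, \eqref{fast} and \eqref{poincare}, the right side is at most $e^{-cL}D$. Since $\kappa^2\le CD/L$ by \eqref{poincare}, the bound \eqref{hminus} follows.

We now use the martingale decomposition of Kipnis--Varadhan~\cite{kv}. By irreducibility, there is a unique $\psi$ with $\avg{\psi}=0$ and $-\gen\psi=R-LK$. By \eqref{hminus},
\[
\dir(\psi)=\avg{\psi R}=K\sum_{i=1}^L\mu_i(\psi)\le CK\sqrt{L\,\dir(\psi)}.
\]
Thus $\dir(\psi)\le CLK^2$, and $\avg{\psi^2}\le CK^2$ by \eqref{poincare}. Dynkin's formula gives
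\[
\int_0^s\bigl(R(\eta(s'))-LK\bigr)\,ds'=\psi(\eta(0))-\psi(\eta(s))+\mathcal M(s),
\]
where $\mathcal M$ is a martingale with $\E\mathcal M(s)^2=2s\,\dir(\psi)$. The left side therefore has second moment at most $CK^2(1+Ls)$.

Let $Q=\sum_iQ_i$. By the remark after \eqref{R}, the process $Q(s)-(1-q)\int_0^sR(\eta(s'))\,ds'$ is a martingale, and its second moment is $(1+q)LKs$. Since $K\ge1$ for large $L$, we obtain
\[
\E\bigl(Q(s)-(1-q)LKs\bigr)^2\le CK^2Ls\qquad\text{for }Ls\ge1.
\]
Finally, $Q_i-Q_j$ is the change in the number of particles on an arc of the ring. So $|Q_i(s)-Q(s)/L|\le n$. By \eqref{Ksuper} we have $nL\le K$ for large $L$, and hence $n/(Ks)\le1/(Ls)$. Dividing the last display by $(LKs)^2$ proves \eqref{lln}.

By \eqref{mix}, there is a constant $s_0$ such that $P_{s_0}(\eta,\cdot)\le2\pi$ for every $\eta$. So \eqref{lln} also holds from an arbitrary initial configuration, for the jumps made during $[s_0,s_0+s]$. For $q\ne1$, the net number of particles which cross a given bond during $[s_0,s_0+1]$ is thus $(1+o(1))J$ with probability tending to one, and $|J|$ is exponentially large in $L$.

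\end{document}
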